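\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb,cite}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defin}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\newenvironment{remark}{\begin{rem}\normalfont}{\end{rem}}
\newenvironment{proofOF}[1]{\par\vspace{6pt}\noindent{\bf Proof of #1.}~}{\qed\par\vspace{6pt}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\I}{{\rm i}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\nc}{\nabla^{\rm c}}
\newcommand{\fK}{f_{\rm KPZ}}
\newcommand{\fL}{f_{5/3}}
\renewcommand{\Re}{\mathrm{Re}\,}

\title{The $5/3$-L\'evy peak of a wave\\ scattered by stationary TASEP}
\author{Claude}
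\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
Nonlinear fluctuating hydrodynamics predicts that a conserved mode without self-coupling, when driven by a KPZ mode, spreads as $t^{3/5}$ with a totally asymmetric $5/3$-stable profile. We prove this behavior for a nearest-neighbor Markov process on $\Z$ with three conserved quantities and a product invariant measure. It consists of stationary TASEP and two linear fields carried by it, one of which travels along the characteristic line. The parameters are fixed as $t\to\infty$, and the coupling need not be small. The width of the peak is explicit in terms of the Pr\"ahofer--Spohn scaling function. The proof rests on a regularity estimate for TASEP conditioned on its initial configuration.
\end{abstract}

\section{Introduction and result}\label{SectIntro}

\emph{Stationary TASEP.} We describe the totally asymmetric simple exclusion process (TASEP) by spins $\zeta_x\in\{-1,1\}$, $x\in\Z$, where $+1$ stands for a particle. Let $\chi_x$ be the indicator of $(\zeta_x,\zeta_{x+1})=(1,-1)$. The spins at $x$ and $x+1$ are exchanged at rate $\chi_x$. The uniform measure $\nu$ is stationary, with characteristic line $x=0$.

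Within distance $t^{2/3}$ of this line the height fluctuations are well understood. Their one-point limit laws $F_w$ were found in~\cite{BR00,FS06}, and the multi-point laws by Baik, Ferrari and P\'ech\'e~\cite{BFP10}. The two-point function $S_\zeta(x,t)=\E[\zeta_x(t)\zeta_0(0)]$ is the law of a second class particle $X_t$. By~\cite[Corollary 2]{BFP14},
\begin{equation}\label{eqKPZ}
\frac{X_t}{2^{1/3}t^{2/3}}\ \Longrightarrow\ \fK(w)\,dw,\qquad \fK(w)=\frac14\frac{d^2}{dw^2}\int_\R s^2\,dF_w(s).
\end{equation}
This is the scaling function of Pr\"ahofer and Spohn~\cite{PS04}. Numerically, $\fK(0)\approx0.54$.

\bigskip
\emph{Several conserved quantities.} If a one-dimensional system has several conservation laws, its two-point function splits into peaks, one for each normal mode. According to nonlinear fluctuating hydrodynamics~\cite{vB12,Sp14,SS15,PSSS15}, a mode whose current contains its own square has the shape~\eqref{eqKPZ}. A mode without this self-coupling feels the KPZ mode in a different way. If its current contains a product of modes with another velocity and with width $t^{2/3}$, then it should have width $t^{3/5}$ and the shape of a stable law of index $5/3$. The best known instance is the heat peak of an anharmonic chain. This prediction comes from the mode-coupling approximation, and its derivation for a lattice gas is listed as an open problem in~\cite{DCS26}. Here we give a local model in which the $5/3$-stable peak can be established.

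\bigskip
\emph{The model.} Fix $c>0$, $D>0$ and $0<|\gamma|<1$. Each site carries, besides its spin, a mark $m_x=(e_x,u_x)\in\R^2$. Set
\begin{equation}
\Sigma_x=\begin{pmatrix}1&\gamma\zeta_x\\ \gamma\zeta_x&1\end{pmatrix},\qquad
V=\begin{pmatrix}c&-\gamma/2\\-\gamma/2&0\end{pmatrix},\qquad \psi_x=\Sigma_x^{-1}m_x.
\end{equation}
The spins evolve as TASEP, and when two spins are exchanged, so are their marks. In addition the marks obey the discrete advection-diffusion equation
\begin{equation}\label{eqSDE}
dm_x=\Big[-V\,\frac{\psi_{x+1}-\psi_{x-1}}2+D(\psi_{x+1}-2\psi_x+\psi_{x-1})\Big]dt+\sqrt{2D}\,(dB_{x-1}-dB_x),
\end{equation}
where the $B_x$ are independent standard Brownian motions in $\R^2$. The three fields $\zeta,e,u$ are locally conserved. We start from the product measure under which $\zeta$ has law $\nu$ and, given $\zeta$, the marks are independent centered Gaussian vectors with covariances $\Sigma_x$.

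Given the TASEP trajectory, follow each mark along its particle or hole. Then~\eqref{eqSDE} is a linear equation whose drift is uniformly bounded on $\ell^2$, and the Dyson series defines its solution. The advection term is antisymmetric and the noise balances the Laplacian, so the conditional covariance of the marks remains $\bigoplus_x\Sigma_x$. Hence the process is stationary.

The same is true if $m_x$ has mean $\Sigma_x\psi$ for a constant vector $\psi$, at any density of particles. In terms of the mean values $(\bar\zeta,\bar e,\bar u)$, the mean currents are, up to cubic terms,
\begin{equation}\label{eqCurrents}
j_\zeta=\tfrac12-\tfrac12\bar\zeta^2,\qquad j_e=c\,\bar e-c\gamma\,\bar\zeta\bar u,\qquad j_u=0.
\end{equation}
Thus $\zeta,e,u$ are the normal modes, with velocities $0,c,0$. Only $\zeta$ is self-coupled, and $e$ is driven by the product $\zeta u$. Our object of study is
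\begin{equation}
S_e(x,t)=\E[e_x(t)e_0(0)].
\end{equation}

\begin{defin}\label{DefLevy}
Set
\begin{equation}
\lambda=2^{-1/3}\,\Gamma(1/3)\,\fK(0)\,\gamma^2c^{5/3}.
\end{equation}
We denote by $\fL$ the probability density with characteristic function
\begin{equation}
\int_\R e^{\I\xi y}\fL(y)\,dy=\exp\big(-\lambda|\xi|^{5/3}e^{-\I\pi\,{\rm sgn}(\xi)/6}\big).
\end{equation}
\end{defin}

We have $\lambda>0$, see Proposition~\ref{PropReturn}. The density $\fL$ is stable of index $5/3$ and totally asymmetric. Its heavy tail lies on the left and so points towards the KPZ peak.

\begin{thm}\label{MainThm}
Fix $c>0$, $D>0$ and $0<|\gamma|<1$. For every Schwartz function $\varphi$,
\begin{equation}
\lim_{t\to\infty}\sum_{x\in\Z}\varphi\Big(\frac{x-ct}{t^{3/5}}\Big)S_e(x,t)=\int_\R\varphi(y)\fL(y)\,dy.
\end{equation}
\end{thm}

The second theorem says that the fractional heat equation also gives the best prediction of the field $e$ from the complete initial state. Let $\mathcal F_0$ be the $\sigma$-field generated by all spins and marks at time $0$.

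\begin{thm}\label{ThmCond}
In the setting of Theorem~\ref{MainThm}, let $\varphi_*(y)=\int\varphi(y+y')\fL(y')dy'$. As $t\to\infty$,
\begin{equation}
\E\Big[t^{-3/10}\sum_x\varphi\Big(\frac{x-ct}{t^{3/5}}\Big)e_x(t)\,\Big|\,\mathcal F_0\Big]-t^{-3/10}\sum_x\varphi_*\Big(\frac{x}{t^{3/5}}\Big)e_x(0)\ \longrightarrow\ 0\quad\textrm{in }L^2.
\end{equation}
\end{thm}

\begin{remark}
For the currents~\eqref{eqCurrents}, mode coupling predicts that the wave number $k$ is damped at the complex rate
\[
(c\gamma k)^2\int_0^\infty e^{-\I cks}\sum_xS_\zeta(x,s)S_u(x,s)\,ds,
\]
where $S_u$ is a diffusive peak at the origin. The sum over $x$ is asymptotic to $2^{-1/3}\fK(0)s^{-2/3}$, which gives Definition~\ref{DefLevy}. So for this model the prediction is exact, including the constant.
\end{remark}

\begin{remark}\label{RemScope}
The model has two special features, and we use both. The marks do not act back on the spins, and the velocity of $u$ is tuned to that of $\zeta$. In an anharmonic chain all velocities are distinct and the heat mode is driven by the square of a sound mode. We do not settle that case. Nor do we prove that the multi-time distributions of the limiting field are Gaussian.
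\end{remark}

Stable peaks were previously derived for harmonic chains with conservative noise. The index is $3/2$ in~\cite{JKO15,BGJ16}. For charged oscillators in a magnetic field, the index $5/3$ was obtained through a kinetic limit in~\cite{SSS19}. Our result differs from the earlier work in the following ways. (a) Those chains have no KPZ mode, and their energy correlations satisfy closed equations. Here the exponent and the constant come from KPZ fluctuations, and the equations for $S_e$ do not close. (b) Limit theorems for nonlinear modes of multi-component systems, such as~\cite{CGMO}, let the asymmetry vanish under the scaling. Here time is the only large parameter. (c) Systems with coinciding velocities and a $5/3$-L\'evy mode were studied in~\cite{SKP26} by simulation and mode coupling. To our knowledge, Theorem~\ref{MainThm} is the first proof that a KPZ mode produces a $5/3$-stable peak in a local one-dimensional model at fixed parameters.

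\subsubsection*{Outline}
In Section~\ref{SectFourier} we reduce the theorems to the construction of an approximate eigenvector for an operator on $L^2(\nu)^2$. Its $u$-component is built from the TASEP semigroup. Section~\ref{SectTASEP} provides the regularity estimate for this semigroup. Section~\ref{SectAsympt} deals with the main difficulty: for fixed $\gamma$ the $u$-component is scattered back into the $e$-component, and we must show that this is negligible. The theorems are proven in Section~\ref{SectProof}. Appendix~\ref{AppLoc} contains a standard localization bound.

Several ingredients are adaptations of known techniques. Correctors and stream functions come from homogenization theory~\cite{KLO12}. The dyadic replacement in Lemma~\ref{LemAv}(b) is that of~\cite{GJS17}. Comparison with stationary processes of nearby densities is used as in~\cite{CP15,BBS21,SS20}.

\section{The Fourier decomposition}\label{SectFourier}

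We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and the inner product of $L^2(\nu)$ or $L^2(\nu)^2$, antilinear in the first argument. Let $\tau$ be the shift on functions, so that $\tau\zeta_0=\zeta_1$. Let $\Theta_x$ exchange the arguments $\zeta_x,\zeta_{x+1}$ of a function, and put $\partial_x=\Theta_x-1$. TASEP has generator $L=\sum_x\chi_x\partial_x$ and semigroup $P_t$, and
\begin{equation}\label{eqDir}
\cE(g):=\sum_x\|\partial_xg\|^2=-4\,\Re\langle g,Lg\rangle.
\end{equation}
Local functions are a core for $L$ and for $L^*$, which generates the reflected TASEP.

The dynamics preserves observables that are linear in the marks. That is, for $f=(f_x(\zeta))_{x\in\Z}$ in $L^2(\nu;\ell^2)$, the conditional expectation of $\sum_xf_x\cdot m_x$ at time $t$ given $\mathcal F_0$ is $\sum_x(e^{t\cL}f)_x\cdot m_x$, where
\begin{equation}
\begin{aligned}
(\cL f)_x={}&Lf_x+\chi_x\Theta_x(f_{x+1}-f_x)+\chi_{x-1}\Theta_{x-1}(f_{x-1}-f_x)\\
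&+\Sigma_x^{-1}\Big[V\,\frac{f_{x+1}-f_{x-1}}2+D(f_{x+1}-2f_x+f_{x-1})\Big].
\end{aligned}
\end{equation}
This operator commutes with translations. Write $f_x=\int_{-\pi}^\pi\frac{dk}{2\pi}e^{\I kx}\tau^x\hat f_k$, and set
\[
U=e^{\I k}\tau,\qquad\nabla=U-1,\qquad\nc=\tfrac12(U-U^{-1}),\qquad\Delta=-\nabla^*\nabla,\qquad\Sigma=\Sigma_0.
\]
Then $\cL$ acts on $\hat f_k\in L^2(\nu)^2$ as the following bounded perturbation of $L$:
\begin{equation}
\cL_k=\cG+\Sigma^{-1}(V\nc+D\Delta),\qquad \cG=L-\nabla^*\chi_0\Theta_0\nabla.
\end{equation}
The variance of $\sum_x f_x\cdot m_x$ equals $\int\frac{dk}{2\pi}\|\hat f_k\|_\Sigma^2$, where $\|g\|^2_\Sigma=\langle g,\Sigma g\rangle$ is equivalent to $\|g\|^2$. With $\be=(1,0)$,
\begin{equation}\label{eqShat}
\widehat S_e(k,t):=\sum_xe^{\I kx}S_e(x,t)=\langle\be,\Sigma e^{t\cL_k}\be\rangle.
\end{equation}

We use the scaling
\begin{equation}\label{eqScaling}
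\begin{gathered}
\delta=t^{-3/5},\qquad \delta/\kappa\le|k|\le\kappa\delta,\qquad\omega=c\sin k,\\
z=\lambda|k|^{5/3}e^{-\I\pi\,{\rm sgn}(k)/6},\qquad\mu=\I\omega-z,
\end{gathered}
\end{equation}
where $\kappa>1$ is fixed. The constants $C$ may depend on $c,D,\gamma,\kappa$. Both theorems follow from the next statement.

\begin{prop}\label{PropMain}
Uniformly for $k$ in~\eqref{eqScaling} outside a set of Lebesgue measure $o(\delta)$, we have $\|e^{t\cL_k}\be-e^{\mu t}\be\|\to0$ as $t\to\infty$.
\end{prop}

We first record the structure of $\cL_k$. Set
\begin{equation}
L_\omega=L-\I\omega,\qquad A=L_\omega+c\nabla,\qquad j=\chi_0-\tfrac14,\qquad J=\chi_0\Theta_0-\tfrac14=j+\chi_0\partial_0.
\end{equation}

\begin{lem}\label{LemAlg}
The operator $\cG$ commutes with multiplication by $\zeta_0$, and
\begin{equation}\label{eqBlock}
\Sigma(\cL_k-\I\omega)=\begin{pmatrix}\cG-\I\omega+c\nc+D\Delta&\gamma N\\ \gamma N&\cG-\I\omega+D\Delta\end{pmatrix},
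\end{equation}
where $N$ has the two expressions
\begin{align}
N&=L_\omega\zeta_0-\nabla^*J(1+U),\label{eqNA}\\
N&=\zeta_0L_\omega+(1+U^{-1})J\nabla.\label{eqNB}
\end{align}
Moreover,
\begin{equation}\label{eqDiss}
\|\nabla g\|^2+\cE(g)\le-C\,\Re\langle g,\Sigma\cL_kg\rangle,
\end{equation}
and the same holds for the adjoint $\cL_k^\dagger$ of $\cL_k$ with respect to $\|\cdot\|_\Sigma$.
\end{lem}

\begin{proofOF}{Lemma~\ref{LemAlg}}
We have $\cG=\sum_x\chi_x(\widetilde\Theta_x-1)$, where $\widetilde\Theta_0=\Theta_0U$, $\widetilde\Theta_{-1}=\Theta_{-1}U^{-1}$, and $\widetilde\Theta_x=\Theta_x$ otherwise. Each $\widetilde\Theta_x$ commutes with $\zeta_0$. Formula~\eqref{eqBlock} holds with $N=\zeta_0(\cG-\I\omega)-\frac12\nc$. To get~\eqref{eqNB}, use $\zeta_0\chi_0=\chi_0$, $\zeta_0\chi_{-1}=-\chi_{-1}$ and $\nc=\frac12(1+U^{-1})\nabla$. To get~\eqref{eqNA}, commute $\zeta_0$ with $\cG$ and use $\chi_0\Theta_0\nabla(\zeta_0g)=\chi_0\Theta_0(1+U)g$ and $\nc=-\frac12\nabla^*(1+U)$.

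At $k=0$, $\cG$ is a Markov generator which preserves $\nu$. Expanding the square therefore gives, for local $g$ and any $k$,
\[
-\Re\langle g,\Sigma\cL_kg\rangle=D\|\nabla g\|^2+\tfrac12\sum_x\|\chi_x(\widetilde\Theta_x-1)g\|_\Sigma^2.
\]
Since $\|(\widetilde\Theta_x-\Theta_x)g\|\le\|\nabla g\|$ for $x=0,-1$, we obtain~\eqref{eqDiss}. The operator $\cL_k^\dagger$ is a bounded perturbation of $L^*$, and the real parts of the two quadratic forms agree on local functions. Both inequalities extend to the domains by closure.
\end{proofOF}

\begin{lem}\label{LemDual}
Call $F=(F^e,F^u)$ \emph{admissible} if $\|F\|\le C$ and, for all $g$ in the domain of $L$,
\begin{gather}
\|\nabla F\|+\cE(F)^{1/2}\le C\delta^{5/6},\label{eqF1}\\
|\langle F^u,L_\omega g\rangle|\le C\delta^{5/6}\|g\|,\label{eqF2}\\
|\langle F^e,Ag\rangle|\le|\langle F^u,Ng\rangle|+C\delta^{5/6}\|\nabla g\|+C\delta^{5/3}\|g\|.\label{eqF3}
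\end{gather}
If $C$ is chosen large enough, then for every $f$ in the domain of $\cL_k$,
\begin{equation}
\|e^{t\cL_k}f-e^{\mu t}f\|_\Sigma\le\delta^{-5/3}\sup_{F\textrm{ admissible}}|\langle F,\Sigma(\cL_k-\mu)f\rangle|.
\end{equation}
\end{lem}

\begin{proofOF}{Lemma~\ref{LemDual}}
Take a local $F_0$ with $\|F_0\|_\Sigma\le1$, and set $F=t^{-1}\int_0^te^{\bar\mu(t-s)}e^{s\cL_k^\dagger}F_0\,ds$. Then
\begin{equation}\label{eqDuh}
t\,\langle F,\Sigma(\cL_k-\mu)f\rangle=\langle F_0,\Sigma(e^{t\cL_k}-e^{\mu t})f\rangle.
\end{equation}
As $t=\delta^{-5/3}$, it remains to check that $F$ is admissible. By~\eqref{eqDiss} the semigroup is a contraction, and the time integral of $\|\nabla\cdot\|^2+\cE(\cdot)$ along it is bounded. Since $\Re\mu\le0$, convexity gives $\|F\|\le C$ and~\eqref{eqF1}.

By~\eqref{eqDuh}, $|\langle F,\Sigma(\cL_k-\I\omega)f\rangle|\le C\delta^{5/3}\|f\|$. For $f=\Sigma^{-1}(0,g)$, the vector $\Sigma(\cL_k-\I\omega)f$ equals $(0,L_\omega g)$ plus $\nabla^*$ applied to a vector of norm at most $C\|g\|$. This gives~\eqref{eqF2}. The choice $f=(g,0)$ gives~\eqref{eqF3}, because the first entry in~\eqref{eqBlock} is $A-\nabla^*\chi_0\Theta_0\nabla+(D-c/2)\Delta$.
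\end{proofOF}

\section{Regularity of the TASEP semigroup}\label{SectTASEP}

In this section $t\ge1$ is arbitrary and $\ell=t^{2/3}$. Let $\varrho_t$ be the spectral measure of $P_t\zeta_0$ with respect to $\tau=e^{\I p}$, $p\in[-\pi,\pi]$.

\begin{prop}\label{PropReg}
For every $\epsilon>0$ there is a $C$ such that, for $t\ge1$ and $q\ge1/\ell$,
\begin{equation}
\|P_t\zeta_0\|^2\le C/\ell,\qquad\varrho_t(|p|\ge q)\le C\ell^{-1}(q\ell)^{-1/2+\epsilon}.
\end{equation}
By reflection the same holds for $P_t^*\zeta_0$.
\end{prop}

We use the height function, with $h_t(x)-h_t(x-1)=\zeta_x(t)$. Attach to each $x$ a Poisson clock of rate one. When it rings, $h(x)$ decreases by $2$ if it is a local maximum. Let $G_t(y,x)$ be the maximum, over paths on $\Z$ from $y$ at time $0$ to $x$ at time $t$, of minus the total variation of the path minus twice the number of rings on it. Then
\begin{equation}\label{eqVar}
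h_t(x)=\max_y\{h_0(y)+G_t(y,x)\},
\end{equation}
see for instance~\cite[Section 1]{DZ}. A site $y$ attaining the maximum is called a \emph{maximizer of $h$ at $x$}. Reversing the clocks in time transposes $G_t$.

The function $G_t(y,\cdot)$ is the evolution of $-|\cdot-y|$. By attractiveness, $G_t(y',x)-G_t(y,x)$ is nondecreasing in $x$ when $y<y'$. Hence the rightmost maximizer $Z(x)$ is nondecreasing in $x$. We also get the following comparison. Let $x<x'$, and let $h,h'$ use the same clocks. If $h$ has a maximizer at $x'$ which is $\le a$, and $h'$ has one at $x$ which is $\ge a$, then
\begin{equation}\label{eqCross}
h_t(x')-h_t(x)\le G_t(a,x')-G_t(a,x)\le h'_t(x')-h'_t(x).
\end{equation}

The next lemma is proven in Appendix~\ref{AppLoc}.

\begin{lem}\label{LemLoc}
Let $h$ be stationary with particle density $\rho\in[\frac14,\frac34]$, and let $t,r,m\ge1$. With probability at least $1-C_mr^{-m}$, all maximizers of $h$ at $x$ lie within $r\ell$ of $x+(2\rho-1)t$. At density $\frac12$ we have $\Pb(|X_t|>r\ell)\le C_mr^{-m}$.
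\end{lem}

We need one more known fact~\cite{Ang06}, \cite[Section 2.1]{FM07}. For $0<\rho^-<\rho^+<1$ there is a pair $(\zeta^-,\zeta^+)$ with Bernoulli marginals of densities $\rho^\pm$ which is jointly stationary when both use the same clocks. Here $\zeta^+$ is the service process and $\zeta^-$ the departure process of a queue whose time runs against the jump direction. In particular,
\begin{equation}\label{eqInd}
(\zeta^+_x)_{x\le0}\ \textrm{ and }\ (\zeta^-_x)_{x>0}\ \textrm{ are independent.}
\end{equation}

\begin{lem}\label{LemHolder}
For an integer $1\le y\le\ell$, set $\phi=y^{-1}\sum_{x=1}^yP_t\zeta_x$. For every $\epsilon>0$,
\begin{equation}
\|(\tau^y-1)\phi\|^2\le C_\epsilon\,\ell^{-1}(y/\ell)^{1/2-\epsilon}.
\end{equation}
\end{lem}

\begin{proofOF}{Lemma~\ref{LemHolder}}
Let $n=\lfloor\ell/y\rfloor$. Take $r=n^\epsilon$ with $\epsilon<1/10$, and $\beta=3r\ell^{-1/2}$, so that $2\beta t=6r\ell$. Since $\|\phi\|^2\le1/y$, we may assume that $n$ is large, and then $\beta<1/4$. Call an event \emph{rare} if its probability is $O(n^{-m})$ for every $m$.

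\emph{Part I: High moments.} Let $h^\pm$ be stationary with densities $\frac12\pm\beta$. They use the same clocks as $h$, and their initial data are independent of $h_0$. By Lemma~\ref{LemLoc} and~\eqref{eqCross}, outside a rare event $h_t(y)-h_t(0)$ lies between the corresponding increments of $h^-_t$ and $h^+_t$. Given $h_0$, these have means $-2\beta y$ and $2\beta y$. All three increments have $L^m$ norm at most $C_mr\sqrt y$. Since $y\phi=\E[h_t(y)-h_t(0)\,|\,h_0]$, we obtain
\begin{equation}\label{eqLm}
\|\phi\|_{L^m}\le C_m\,r\,\ell^{-1/2}.
\end{equation}

\emph{Part II: Few blocks contain maximizers.} Cut $\Z$ into blocks of $b=\lceil y/n^2\rceil$ sites. Let $\mathcal N$ be the number of blocks which meet $[-r\ell,2r\ell]$ and contain $Z(x)$ for some $x\in[0,\ell]$. We claim that $\E\mathcal N\le Cr^5$.

After a translation, it suffices to bound the probability that $Z(x)=a\in[0,b)$ for some $|x|\le3r\ell$. Start a pair $\hat h^\pm$ from the law in~\eqref{eqInd} with $\rho^\pm=\frac12\pm\beta$, independently of everything else, and run it with the time-reversed clocks. Outside a rare event, the rightmost maximizers of $\hat h^+$ at all sites of $[-2\ell,2\ell]$ are $\ge3r\ell$, and those of $\hat h^-$ are $\le-3r\ell$. By~\eqref{eqCross}, the increments of $G_t(\cdot,x)$ on $[-2\ell,2\ell]$ then lie between those of $\hat h^-_t$ and $\hat h^+_t$. So $Z(x)=a$ implies
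\[
\begin{aligned}
(h_0+\hat h_t^-)(v)&\le(h_0+\hat h_t^-)(a)&&\textrm{for }b\le v\le b+\ell,\\
(h_0+\hat h_t^+)(v)&\le(h_0+\hat h_t^+)(a)&&\textrm{for }-\ell\le v\le0.
\end{aligned}
\]
Outside a rare event, these functions oscillate by at most $Cr\sqrt b$ on $[0,b]$. Therefore two random walks, read to the right of $b$ and to the left of $0$, stay below $Cr\sqrt b$ for $\lfloor\ell\rfloor$ steps. They have steps in $\{0,\pm2\}$ and drift $-2\beta$, and they are independent by~\eqref{eqInd}.

Apply the gambler's ruin formulas on $[-1/\beta,Cr\sqrt b]$. Both the probability of leaving at the lower end and the probability of not leaving within $\ell\ge\beta^{-2}$ steps are at most $Cr\sqrt b\,\beta$. (If $r\sqrt b\,\beta\geq1$ there is nothing to prove.) So our block contains such a maximizer with probability at most $Cr^4b/\ell$, up to a rare event. There are at most $Cr\ell/b\le Crn^3$ blocks, which proves the claim.

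\emph{Part III: First moment.} Let $h'_0=h_0(\cdot+y)$, evolve it with the same clocks, and let $Z'$ and $\mathcal N'$ be the corresponding quantities. Put $d_0=h_0'-h_0$ and $d=h'_t-h_t$. Then
\[
y\,(\tau^y-1)\phi=\E[d(y)-d(0)\,|\,h_0],
\]
and by~\eqref{eqVar}, $d_0(Z(x))\le d(x)\le d_0(Z'(x))$. Outside a rare event, $Z$ and $Z'$ map $[0,\ell]$ into $[-r\ell,2r\ell]$, we have $|d_0|\le r\sqrt y$ on this interval, and $d_0$ oscillates by at most $r\sqrt y/n$ on each block meeting it. The last statement is trivial if $b=1$, and otherwise $b\le2y/n^2$.

Consider the windows $[iy,(i+1)y]$, $0\le i<n$. In at most $\mathcal N+\mathcal N'$ of them, $Z$ or $Z'$ changes block. The others form at most $\mathcal N+\mathcal N'$ runs, on each of which $Z$ and $Z'$ stay in fixed blocks. If these two blocks differ, then $d$ is monotone on the run by~\eqref{eqCross}. If they coincide, each window contributes an increment of at most $r\sqrt y/n$. Thus, outside a rare event,
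\[
\sum_{i=0}^{n-1}|d((i+1)y)-d(iy)|\le Cr\sqrt y\,(\mathcal N+\mathcal N').
\]
The summands have the same law, with $L^2$ norm at most $2\sqrt y$. Taking expectations gives
\[
\|(\tau^y-1)\phi\|_{L^1}\le Cr^6y^{-1/2}n^{-1}\le Cr^6\ell^{-1/2}n^{-1/2}.
\]
Interpolate between this bound and~\eqref{eqLm} with $m$ large, and rename $\epsilon$.
\end{proofOF}

\begin{proofOF}{Proposition~\ref{PropReg}}
The function $(\tau^y-1)\phi$ is obtained from $P_t\zeta_0$ by a multiplier of modulus $|e^{\I py}-1|^2/(y|e^{\I p}-1|)$. This is bounded below when $\frac12\le|p|y\le\pi$. For $q\le1$, summing Lemma~\ref{LemHolder} over the powers of two $y\le1/q$ gives the second bound. The case $q>1$ follows. For the remaining frequencies, take $y=\lfloor\ell\rfloor$ and use $\varrho_t(|p|\le1/\ell)\le C\|\phi\|^2\le C/\ell$.
\end{proofOF}

Let $\Delta_0=\tau+\tau^{-1}-2$, and define
\begin{equation}
W_t=P_te^{Dt\Delta_0}\zeta_0,\qquad\sigma(t)=\langle\zeta_0,W_t\rangle.
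\end{equation}

\begin{prop}\label{PropReturn}
We have $\lim_{t\to\infty}t^{2/3}\sigma(t)=2^{-1/3}\fK(0)>0$. For $t\ge1$, $i=1,2,3$ and $\epsilon>0$,
\begin{equation}\label{eqW}
\|W_t\|\le Ct^{-1/3},\qquad\|(\tau-1)^iW_t\|\le C_\epsilon t^{-3/8-i/2+\epsilon}.
\end{equation}
\end{prop}

\begin{proofOF}{Proposition~\ref{PropReturn}}
The spectral measure of $W_t$ is $e^{-4Dt(1-\cos p)}\varrho_t(dp)$. By Proposition~\ref{PropReg}, the frequencies $|p|\approx q\ge1/\ell$ contribute at most $Cq^{2i-1/2}e^{-tq^2/C}t^{-1+\epsilon}$ to the square of the second norm. The frequencies $|p|\le1/\ell$ contribute at most $C\ell^{-2i-1}$. Summing over dyadic $q$ gives~\eqref{eqW}.

Next, with $\widehat S_\zeta(p,t)=\E e^{\I pX_t}$,
\begin{equation}\label{eqSigma}
\sigma(t)=\int_{-\pi}^\pi\frac{dp}{2\pi}\,e^{-2Dt(1-\cos p)}\widehat S_\zeta(p,t).
\end{equation}
Since $S_\zeta(x,t)=\langle P^*_{t/2}\zeta_0,\tau^xP_{t/2}\zeta_0\rangle$, the Cauchy--Schwarz inequality for spectral measures gives
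\[
\ell\int_{|p|\ge r/\ell}|\widehat S_\zeta(p,t)|\,dp\le Cr^{-1/3}.
\]
By~\eqref{eqKPZ}, $\widehat S_\zeta(\xi/\ell,t)$ converges for each $\xi$. Hence its limit is integrable, $\fK$ is continuous, and we may pass to the limit in~\eqref{eqSigma} after substituting $p=\xi/\ell$.

For positivity, take the Laplace transform of~\eqref{eqSigma} at a small $a>0$. Each $p$ contributes a nonnegative real part, because $\widehat S_\zeta(p,\cdot)$ is a stationary covariance. Since $\E X_t^2\le C(1+t)^{4/3}$, each $|p|\le a^{2/3}/C$ contributes at least $1/(Ca)$. So the transform is at least $a^{-1/3}/C$, and the limit cannot vanish.
\end{proofOF}

\section{Asymptotic analysis}\label{SectAsympt}

We return to the scaling~\eqref{eqScaling}, and $F$ denotes an admissible vector. All estimates are uniform in $F$, in $k$, and in the dyadic parameters introduced below. All lengths are bounded by a fixed power of $1/\delta$.

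We write $X\preceq Y$ if $X\le C_{\epsilon,m}(\delta^{-\epsilon}Y+\delta^m)$ for all $\epsilon,m>0$. A function $g$ is \emph{tame} if $\|g\|_\infty\le\delta^{-C}$. It is \emph{$R$-local} if it is tame and, for all $\epsilon,m>0$, it is within $O(\delta^m)$ in $L^2$ of a function of $(\zeta_x)_{|x|\le R\delta^{-\epsilon}}$. We put $g^\circ=g-\E g$.

Two elementary facts are used repeatedly. The variables $\tau^xj$ are centered, bounded and $1$-dependent. So Hoeffding's inequality shows, for tame $g$, $a\in\{\zeta_0,j\}$ and bounded coefficients $\alpha_x$, that
\begin{equation}\label{eqHoeff}
\Big\|\Big(\sum_x\alpha_x\tau^xa\Big)g\Big\|\preceq|\alpha|_2\,\|g\|,\qquad|\alpha|_2^2=\sum_x\alpha_x^2.
\end{equation}
Secondly, flipping one initial spin creates a single second class particle. If $g$ depends only on $(\zeta_x)_{|x|\le R}$, the Efron--Stein inequality thus yields
\begin{equation}\label{eqES}
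\big\|P_sg-\E[P_sg\,|\,(\zeta_x)_{|x|\le R+R'}]\big\|^2\le(2R+1)\|g\|_\infty^2\,\Pb(|X_s|>R').
\end{equation}

\bigskip
We now define the corrector. Fix a smooth function $\theta$ which equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. Let $T_*$ be the largest power of two not exceeding $\delta^{-3/2}$. Put $\theta_1=\theta$, and $\theta_T(s)=\theta(s/T)-\theta(2s/T)$ for $T=2,4,\ldots,T_*$. Define
\begin{equation}
w_T=\int_0^\infty\theta_T(s)e^{-\I\omega s}W_s\,ds,\qquad w=\sum_Tw_T,\qquad\Lambda=\min\{1,(\delta T)^{-1/2}\}.
\end{equation}
Note that
\begin{equation}\label{eqLambda}
T^a\Lambda\le\delta^{-a}\quad\textrm{for }0\le a\le\tfrac12.
\end{equation}

\begin{lem}\label{LemCorr}
The functions $w_T$ and $L_\omega w_T$ are $T^{2/3}$-local. For $k$ outside a set of measure $o(\delta)$, and for all $T$,
\begin{equation}\label{eqwT}
\begin{aligned}
\|w_T\|&\preceq T^{2/3}\Lambda,&\|\nabla w_T\|&\preceq T^{1/8}\Lambda,&\|\nabla^2w_T\|&\preceq T^{-3/8}\Lambda,\\
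\|L_\omega w_T\|&\preceq T^{-1/3}\Lambda,&\|\nabla L_\omega w_T\|&\preceq T^{-7/8}\Lambda,\\
\cE(w_T)^{1/2}&\preceq T^{1/6}\Lambda,&\cE(\nabla w_T)^{1/2}&\preceq T^{-3/8}\Lambda.
\end{aligned}
\end{equation}
For the same $k$ we have $\|w\|\preceq\delta^{-3/4}$, $\|\nabla w\|\preceq\delta^{-1/8}$, and
\begin{gather}
(L_\omega+D\Delta_0)w=-\zeta_0-w_*\quad\textrm{with }\|w_*\|\preceq\delta^{3/4},\label{eqPoisson}\\
\gamma^2\omega^2\,\E[\zeta_0w]=z+o(\delta^{5/3}).\label{eqK}
\end{gather}
\end{lem}

\begin{proofOF}{Lemma~\ref{LemCorr}}
Integration by parts gives
\begin{equation}\label{eqParts}
(L_\omega+D\Delta_0)w_T=-\theta_T(0)\zeta_0-\int_0^\infty\theta_T'(s)e^{-\I\omega s}W_s\,ds.
\end{equation}
Locality follows from~\eqref{eqES}, Lemma~\ref{LemLoc} and the tails of the heat kernel.

The bounds~\eqref{eqwT} are trivial for $T=1$. Let $T\ge2$, and let $a(s)$ be $L^2(\nu)$-valued, independent of $k$ and supported in $[T/2,2T]$. Its Fourier transform satisfies $\|\hat a(\omega)\|\le2T\sup\|a\|$. By Plancherel's identity and Chebyshev's inequality, we also have $\|\hat a(\omega)\|^2\le\delta^{-1}(\log\delta)^2\,T\sup\|a\|^2$ outside a set of $\omega$ of measure $C\delta/(\log\delta)^2$. Together these give $\|\hat a(\omega)\|\preceq T\Lambda\sup\|a\|$.

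We apply this to the $O(|\log\delta|)$ functions $\theta_T(\tau-1)^iW$ and $\theta_T'(\tau-1)^iW$ with $0\le i\le3$, and to $T_*^{-1}\theta'(\cdot/T_*)W$. The last of these gives $w_*$. Now use~\eqref{eqW} and~\eqref{eqParts}. We may replace $\tau-1$ by $\nabla$, since $\nabla=e^{\I k}(\tau-1)+O(\delta)$ and $\delta\le T^{-2/3}$. The bounds on $\cE$ follow from $\cE(g)\le4\|g\|\|L_\omega g\|$. Those on $w$ follow by summing over $T$.

Finally, for $\omega=\delta\xi$,
\[
\delta^{1/3}\E[\zeta_0w]=\int_0^\infty e^{-\I\xi s}\,\theta\Big(\frac s{\delta T_*}\Big)\,\delta^{-2/3}\sigma(s/\delta)\,ds.
\]
By Proposition~\ref{PropReturn} and dominated convergence, the function being transformed tends to $2^{-1/3}\fK(0)s^{-2/3}$ in $L^1(0,1)$ and in $L^2(1,\infty)$. So its transform converges in measure to $2^{-1/3}\fK(0)\Gamma(1/3)(\I\xi)^{-1/3}$. This is~\eqref{eqK}.
\end{proofOF}

From now on $k$ lies outside the exceptional set. The next lemma provides two ways of averaging a local function.

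\begin{lem}\label{LemAv}
Let $v$ be tame and let $n$ be a power of two.

{\rm(a)} For $a\in\{\zeta_0,j\}$ we can write $av=b+\nabla b'$ with
\[
\|b\|\preceq n^{-1/2}\|v\|+n^{1/2}\|\nabla v\|,\qquad\|b'\|\preceq n^{1/2}\|v\|.
\]

{\rm(b)} We can write $Jv=b+\sum_x\partial_xZ_x$ with
\[
\|b\|\preceq n^{-1}\|v\|+\cE(v)^{1/2},\qquad\sum_x\|Z_x\|^2\preceq\|v\|^2.
\]
If $v$ is $R$-local and $n\le R$, then $b$ and $b'$ are $R$-local.
\end{lem}

\begin{proofOF}{Lemma~\ref{LemAv}}
(a) Put $\bar a=n^{-1}\sum_{x=0}^{n-1}\tau^xa$ and $H=\sum_{x=0}^{n-1}(1-\frac{x+1}n)\tau^xa$. Then $a=\bar a+H-\tau H$, so
\[
av=\bar av-H\nabla^*v-\nabla(HU^{-1}v).
\]
Now apply~\eqref{eqHoeff}.

(b) We have $4j=\zeta_0-\zeta_1-\zeta_0\zeta_1$. Let $a_l^-$ and $a_l^+$ be the averages of $\zeta$ over $(-l,0]$ and over $[1,l]$. Then
\[
\zeta_0\zeta_1-a_n^-a_n^+=\sum_{l=1,2,4,\ldots,n/2}\big[a_l^-(a_l^+-a_{2l}^+)+a_{2l}^+(a_l^--a_{2l}^-)\big].
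\]
Each difference $a_l^\pm-a_{2l}^\pm$ is a combination of the $\zeta_x-\zeta_{x+1}$ on its own side, with $|x|<2l$ and coefficients bounded by $1$. Therefore
\[
j=-\tfrac14a_n^-a_n^++\sum_{|x|<n}\xi_x,\qquad\xi_x=Y_x(\zeta_x-\zeta_{x+1}),
\]
where $Y_x$ does not depend on $\zeta_x,\zeta_{x+1}$. Outside an event of probability $O(\delta^m)$, we have $|a_n^-a_n^+|\le\delta^{-\epsilon}/n$ and $|Y_x|\le\delta^{-\epsilon}(1+|x|)^{-1/2}$, hence $\sum\xi_x^2\le\delta^{-3\epsilon}$. Since $\Theta_x\xi_x=-\xi_x$,
\[
\xi_xv=-\tfrac12\partial_x(\xi_xv)-\tfrac12\xi_x\partial_xv.
\]
Take $Z_x=-\frac12\xi_xv$ and $b=-\frac14a_n^-a_n^+v-\frac12\sum_x\xi_x\partial_xv+\chi_0\partial_0v$, and use the Cauchy--Schwarz inequality in $x$.
\end{proofOF}

Next we show that $F^e$ is transported at speed $c$, up to an error that does not require $\gamma$ to be small. This is where having both~\eqref{eqNA} and~\eqref{eqNB} matters.

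\begin{lem}\label{LemStream}
Let $g$ and $Lg$ be tame, and let $1\le M\le\delta^{-5/3}$ be an integer. Then
\begin{equation}
|\langle F^e,Ag\rangle|\preceq\delta^{5/6}\big(M^{-1/2}\|g\|+M^{1/2}\|\nabla g\|+M^{1/2}\|Ag\|\big).
\end{equation}
\end{lem}

\begin{proofOF}{Lemma~\ref{LemStream}}
By~\eqref{eqF3} and $\|L_\omega g\|\le\|Ag\|+c\|\nabla g\|$, it is enough to prove the bound for $\langle F^u,Ng\rangle$, with $L_\omega g$ in place of $Ag$. For coefficients $\alpha_x$, let $N_\alpha=\sum_x\alpha_xU^xNU^{-x}$ and $J_\alpha=\sum_x\alpha_x(\tau^xj+\chi_x\partial_x)$. Then~\eqref{eqNA} and~\eqref{eqNB} hold for $N_\alpha$, with $\zeta_0$ and $J$ replaced by $\sum\alpha_x\zeta_x$ and $J_\alpha$. By~\eqref{eqHoeff}, $\|J_\alpha v\|\preceq|\alpha|_2(\|v\|+\cE(v)^{1/2})$.

The first expression, with~\eqref{eqF1} and~\eqref{eqF2}, gives
\begin{equation}\label{eqNi}
|\langle F^u,N_\alpha g\rangle|\preceq\delta^{5/6}|\alpha|_2\big(\|g\|+\cE(g)^{1/2}\big).
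\end{equation}
The second, with $\cE(\nabla g)\le8\|\nabla g\|\|L_\omega g\|$, gives
\begin{equation}\label{eqNii}
\|N_\alpha g\|\preceq|\alpha|_2\big(\|\nabla g\|+\|L_\omega g\|\big).
\end{equation}
For $0\le x<M$ take $\alpha_x=1/M$ and $\beta_x=1-(x+1)/M$, and let both vanish elsewhere. Then $N=N_\alpha+N_\beta-UN_\beta U^{-1}$, so
\[
\langle F^u,Ng\rangle=\langle F^u,N_\alpha g\rangle-\langle F^u,N_\beta\nabla^*g\rangle-\langle\nabla^*F^u,N_\beta U^{-1}g\rangle.
\]
Here $|\alpha|_2=M^{-1/2}$ and $|\beta|_2\le M^{1/2}$. Bound the first two terms by~\eqref{eqNi} and~\eqref{eqDir}. Bound the third by~\eqref{eqF1} and~\eqref{eqNii}.
\end{proofOF}

We now decompose according to the spectrum of $U=e^{\I p}$. Fix a smooth even function $\vartheta$ which equals $1$ on $[-\frac12,\frac12]$ and $0$ outside $[-1,1]$. For powers of two $M$, set
\[
\Pi_{>M}=\vartheta(Mp),\qquad\Pi_1=1-\Pi_{>1},\qquad\Pi_M=\Pi_{>M/2}-\Pi_{>M}\quad(M\ge2).
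\]
A \emph{band multiplier of scale $M$} is a function of $U$ supported in $\frac1{2M}\le|p|\le\frac4M$, bounded by $C$ and with derivative bounded by $CM$. Examples are $\Pi_M$ and $M\nabla^*\Pi_M$. All these operators commute with $L$ and $\E$, are bounded for the seminorm $\cE^{1/2}$, and preserve tameness.

If $v$ is $R$-local, then up to a negligible error $v^\circ$ has spectral density at most $CR\delta^{-\epsilon}\|v\|^2$. Thus, if $\Pi$ is $\Pi_{>M}$ or a band multiplier of scale $M$,
\begin{equation}\label{eqBand}
\|\Pi v^\circ\|\preceq(R/M)^{1/2}\|v\|.
\end{equation}

\begin{lem}\label{LemTransport}
Let $v$ be $R$-local with $R\ge1$, and let $\Pi$ be a band multiplier of scale $M\le\delta^{-5/3}$. Then
\begin{equation}
|\langle F^e,\Pi v^\circ\rangle|\preceq\delta^{5/6}M^{1/4}R^{1/2}\|v\|.
\end{equation}
\end{lem}

\begin{proofOF}{Lemma~\ref{LemTransport}}
Up to negligible errors, we may assume that $v$ is centered and depends only on the sites $|x|\le R\delta^{-\epsilon}$. The operator $e^{sA}$ is $e^{-\I\omega s}P_s$ times the average of $U^x$ over a Poisson variable $x$ of mean $cs$. For $s\ge R\delta^{-2\epsilon}$, this shift is much larger than both $R\delta^{-\epsilon}$ and $s^{2/3}$. So by~\eqref{eqES} and Lemma~\ref{LemLoc}, these times contribute negligibly to $\int_0^\infty|\langle v,e^{sA}v\rangle|ds$. As $A$ is dissipative, we get for $a=M^{-3/2}$
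\[
a\|(a-A)^{-1}v\|^2\le\Re\langle v,(a-A)^{-1}v\rangle\preceq R\|v\|^2.
\]
Let $g=(a-A)^{-1}\Pi v$. Both $g$ and $Lg$ are tame, and by~\eqref{eqBand},
\[
\|g\|\preceq M^{3/4}R^{1/2}\|v\|,\qquad\|\nabla g\|\le\frac CM\|g\|,\qquad\|Ag\|\preceq a\|g\|+(R/M)^{1/2}\|v\|.
\]
Write $\Pi v=ag-Ag$. Since $g$ is supported in the band, $a|\langle F^e,g\rangle|\le CaM\|\nabla F^e\|\|g\|$, which is of the required order. Lemma~\ref{LemStream} bounds the term with $Ag$.
\end{proofOF}

We can now estimate the back-scattered wave.

\begin{prop}\label{PropBack}
We have
\begin{align}
\big|\E[Nw]+\I\omega\,\E[\zeta_0w]\big|&\preceq\delta^{5/6},\label{eqMean}\\
|\langle F^e,(Nw)^\circ\rangle|&\preceq\delta^{5/6}\,\delta^{-19/120}.\label{eqFluct}
\end{align}
\end{prop}

\begin{proofOF}{Proposition~\ref{PropBack}}
There are $O(|\log\delta|)$ values of $T$, so it suffices to treat a single $w_T$. Let $R=T^{2/3}$. Let $n$, $M_0$ and $M_1$ be the largest powers of two not exceeding $T^{1/2}$, $T^{4/5}$ and $\delta^{-5/3}$. Lemma~\ref{LemAv} is always applied with this $n$, and~\eqref{eqwT} is used throughout.

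By~\eqref{eqNA},
\[
\E[Nw_T]=-\I\omega\E[\zeta_0w_T]-(e^{-\I k}-1)\E[J(1+U)w_T].
\]
By Lemma~\ref{LemAv}(b) and~\eqref{eqLambda}, the last expectation is $\preceq T^{1/6}\Lambda\le\delta^{-1/6}$ in modulus. This proves~\eqref{eqMean}.

For~\eqref{eqFluct}, we show that $|\langle F^e,(Nw_T)^\circ\rangle|$ is a sum of terms $\preceq\delta^{5/6}T^a\Lambda$ with $a\le19/120$, and of one further term which is estimated directly.

\emph{Part I: Short wavelengths.} Use~\eqref{eqNB}. Apply Lemma~\ref{LemAv}(a) to $\zeta_0L_\omega w_T$ and Lemma~\ref{LemAv}(b) to $J\nabla w_T$. This gives
\[
Nw_T=b_1+\nabla b_1'+(1+U^{-1})\Big(b_2+\sum_x\partial_xZ_x\Big),
\]
where $b_1,b_2$ are $R$-local and
\[
\|b_1\|+\|b_2\|\preceq T^{-3/8}\Lambda,\qquad\|b_1'\|\preceq T^{-1/12}\Lambda,\qquad\Big(\sum_x\|Z_x\|^2\Big)^{1/2}\preceq T^{1/8}\Lambda.
\]
Center, apply $1-\Pi_{>M_0}=\sum_{M\le M_0}\Pi_M$, and pair with $F^e$. By~\eqref{eqF1}, the terms with $b_1'$ and $Z_x$ contribute $\preceq\delta^{5/6}T^{1/8}\Lambda$. By Lemma~\ref{LemTransport}, the terms with $b_1$ and $b_2$ contribute
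\[
\preceq\delta^{5/6}M_0^{1/4}R^{1/2}T^{-3/8}\Lambda\le\delta^{5/6}T^{19/120}\Lambda.
\]

\emph{Part II: Long wavelengths.} Now use~\eqref{eqNA}. Since $\nabla=-\nabla^*U$,
\begin{equation}\label{eqLong}
Nw_T=AY+\nabla^*Y',\qquad Y=\zeta_0w_T,\qquad Y'=cUY-J(1+U)w_T.
\end{equation}
We have $\|\chi_0\partial_0(1+U)w_T\|\preceq T^{1/6}\Lambda$. With Lemma~\ref{LemAv}(a), this shows that each of $Y$ and $Y'$ has the form $b+\nabla b'$, with $R$-local $b,b'$ satisfying
\begin{equation}\label{eqbb}
\|b\|+M_0^{-1}\|b'\|\preceq T^{5/12}\Lambda.
\end{equation}
On the range of $\Pi_{>M_0}$ the operator $\nabla$ has norm at most $C/M_0$. So in the estimates below $\nabla b'$ is no worse than $b$.

Consider first $\nabla^*Y'$, and write $\Pi_{>M_0}=\sum_{M_0<M\le M_1}\Pi_M+\Pi_{>M_1}$. By Lemma~\ref{LemTransport}, applied to the multiplier $M\nabla^*\Pi_M$, the band $M$ contributes
\[
\preceq\delta^{5/6}M^{-3/4}R^{1/2}T^{5/12}\Lambda\le C\delta^{5/6}T^{3/20}\Lambda.
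\]
By~\eqref{eqF1} and~\eqref{eqBand}, the part $\Pi_{>M_1}$ contributes
\[
\preceq\delta^{5/6}(R/M_1)^{1/2}T^{5/12}\Lambda\le C\delta^{5/6}\,\delta^{1/3}T^{1/4}\le C\delta^{5/6}\delta^{-1/24}.
\]
This is the term that is estimated directly.

It remains to bound $\langle F^e,Ag\rangle$ for $g=\Pi_{>M_0}Y^\circ$. By~\eqref{eqBand} and~\eqref{eqbb},
\[
\|g\|\preceq T^{7/20}\Lambda,\qquad\|\nabla g\|+\|\Pi_{>M_0}\nabla^*(Y')^\circ\|\preceq T^{-9/20}\Lambda.
\]
By~\eqref{eqNB} and Lemma~\ref{LemAv}(a) applied to $j\nabla w_T$,
\[
\|\Pi_{>M_0}(Nw_T)^\circ\|\le C\big(\|L_\omega w_T\|+\cE(\nabla w_T)^{1/2}+\|\Pi_{>M_0}(j\nabla w_T)^\circ\|\big)\preceq T^{-1/8}\Lambda.
\]
Hence $\|Ag\|\preceq T^{-1/8}\Lambda$ by~\eqref{eqLong}. Lemma~\ref{LemStream} with $M=n$ now gives
\[
|\langle F^e,Ag\rangle|\preceq\delta^{5/6}(T^{1/10}+T^{1/8})\Lambda.
\]
The exponents $\frac1{10}$, $\frac18$, $\frac3{20}$ and $\frac1{24}$ are all smaller than $\frac{19}{120}$. We conclude by~\eqref{eqLambda}.
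\end{proofOF}

\section{Proof of Main Theorems}\label{SectProof}

\begin{proofOF}{Proposition~\ref{PropMain}}
The approximate eigenvector is $f=(1,-\gamma\mu w)$. By Lemma~\ref{LemCorr}, $\|f-\be\|\preceq\delta^{1/4}$. Since $e^{t\cL_k}$ is a contraction, Lemma~\ref{LemDual} shows that it is enough to prove
\begin{equation}\label{eqGoal}
\langle F,\Sigma(\cL_k-\mu)f\rangle=o(\delta^{5/3})
\end{equation}
uniformly over admissible $F$. We compute with $\Sigma(\cL_k-\mu)=\Sigma(\cL_k-\I\omega)+z\Sigma$ and~\eqref{eqBlock}.

By~\eqref{eqNB}, $N1=-\I\omega\zeta_0+(e^{\I k}-1)(1+U^{-1})j$. By~\eqref{eqPoisson}, the multiples of $\zeta_0$ in the $u$-component cancel. What remains is $\gamma$ times
\[
(e^{\I k}-1)(1+U^{-1})j+\mu w_*+\mu\nabla^*\chi_0\Theta_0\nabla w-\mu D(\Delta-\Delta_0)w-z\mu w.
\]
For the first term, use Lemma~\ref{LemAv}(b) with $v=1$ and $n\approx1/\delta$. For the fourth, use $\|(\Delta-\Delta_0)w\|\le C\delta\|\nabla w\|+C\delta^2\|w\|$. By~\eqref{eqF1} and Lemma~\ref{LemCorr}, the pairings of the five terms with $F^u$ are, in order,
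\[
\preceq\ \delta^{11/6},\quad\delta^{7/4},\quad\delta^{41/24},\quad\delta^{15/8},\quad\delta^{23/12}.
\]
Each is $o(\delta^{5/3})$.

Since $c\nc1=\I\omega$, the $e$-component equals
\[
-(e^{\I k}-1)\nabla^*\chi_0+D\Delta1-\gamma^2z\mu\zeta_0w+\big(z-\gamma^2\mu\E[Nw]\big)-\gamma^2\mu(Nw)^\circ.
\]
The pairings of the first three terms with $F^e$ are $\preceq\delta^{11/6}$, $\delta^2$ and $\delta^{23/12}$. By~\eqref{eqMean} and~\eqref{eqK},
\[
z-\gamma^2\mu\E[Nw]=z-\gamma^2\omega^2\E[\zeta_0w]+o(\delta^{5/3})=o(\delta^{5/3}).
\]
By~\eqref{eqFluct}, the last term contributes $\preceq\delta^{1+5/6-19/120}=\delta^{5/3+1/120}$. This proves~\eqref{eqGoal}.
\end{proofOF}

\begin{proofOF}{Theorem~\ref{MainThm}}
Denote by $\Phi(\xi)$ the characteristic function in Definition~\ref{DefLevy}. For $k=\delta\xi$ we have $e^{-zt}=\Phi(\xi)$ and $\omega t=ckt+o(1)$. Since $\kappa$ is arbitrary, Proposition~\ref{PropMain} shows that
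\begin{equation}\label{eqMeasure}
\big\|e^{-\I ckt}e^{t\cL_k}\be-\Phi(\xi)\be\big\|_\Sigma\to0
\end{equation}
locally in measure in $\xi$. This norm is bounded by $2$. With $\hat\varphi(\xi)=\int e^{-\I\xi y}\varphi(y)dy$,
\[
\sum_x\varphi(\delta(x-ct))S_e(x,t)=\int_\R\frac{d\xi}{2\pi}\,\hat\varphi(\xi)\,e^{-\I c\delta\xi t}\,\widehat S_e(\delta\xi,t).
\]
By~\eqref{eqShat}, \eqref{eqMeasure} and dominated convergence, the right side tends to $\int\frac{d\xi}{2\pi}\hat\varphi\,\Phi=\int\varphi\fL$.
\end{proofOF}

\begin{proofOF}{Theorem~\ref{ThmCond}}
We have $\hat\varphi_*=\hat\varphi\,\Phi$, and both transforms decay rapidly. By Poisson summation, the coefficients of the two observables have Fourier components $\delta^{-1/2}\hat\varphi(\xi)e^{-\I ckt}\be$ and $\delta^{-1/2}\hat\varphi(\xi)\Phi(\xi)\be$ at $k=\delta\xi$, up to negligible errors. So the mean square in question equals
\[
\int_{|\xi|\le\pi/\delta}\frac{d\xi}{2\pi}\,|\hat\varphi(\xi)|^2\,\big\|e^{-\I ckt}e^{t\cL_k}\be-\Phi(\xi)\be\big\|_\Sigma^2+o(1).
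\]
It tends to zero by~\eqref{eqMeasure}.
\end{proofOF}

\appendix
\section{Localization of the maximizers}\label{AppLoc}

The height $G_t(0,\cdot)$ is described by exponential last passage percolation, hence by the largest Laguerre eigenvalue~\cite{Jo00}. The tail bounds of~\cite{LR10} then give the following standard estimate: for $t\ge1$, $|y|\le0.9t$ and $m\ge1$,
\begin{equation}\label{eqLR}
\|\widetilde G_t(y)\|_{L^m}\le C_mt^{1/3},\qquad\widetilde G_t(y):=G_t(0,y)+\frac t2+\frac{y^2}{2t}.
\end{equation}

\begin{proofOF}{Lemma~\ref{LemLoc}}
We first extend the upper tail in~\eqref{eqLR} to an interval, by the argument of~\cite{BSS14}. Let $t$ be large, let $|a|\le0.8t$, and let $y^*$ maximize $\widetilde G_t$ over $|y-a|\le\ell$. Continue from $y^*$ at time $t$ to $2a$ at time $2t$. The new clocks are independent of $y^*$. So by~\eqref{eqLR}, with conditional probability at least $1/2$,
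\[
\widetilde G_{2t}(2a)\ge\widetilde G_t(y^*)-Ct^{1/3}.
\]
Therefore $\Pb(\widetilde G_t(y^*)>vt^{1/3})\le C_mv^{-m}$ for $v\geq1$. By time reversal, the same bound holds for $G_t(\cdot,0)$.

By stationarity we may take $x=0$. Put $\bar\zeta=2\rho-1$ and $y_0=\lfloor\bar\zeta t\rfloor$. For $|y|\le0.8t$, compare $h_0(y)+G_t(y,0)$ with $\bar\zeta y-t/2-y^2/(2t)$. For larger $|y|$, use $G_t(y,0)\le-|y|$ and compare with $\bar\zeta y-|y|$. As $|\bar\zeta|\le\frac12$, on the set $i\ell\le|y-y_0|\le(i+1)\ell$ with $i$ large, this deterministic profile is lower than at $y_0$ by at least $it^{1/3}/C$.

On that set, the supremum of $|h_0(y)-h_0(y_0)-\bar\zeta(y-y_0)|$ has $L^m$ norm at most $C_m\sqrt i\,t^{1/3}$. With~\eqref{eqLR} at $y_0$ and the interval bound, the set contains a maximizer with probability at most $C_mi^{-m/2}$. Summing over $i\ge\lfloor r\rfloor$ proves the first claim. If $t$ is bounded, only the region $|y|>0.8t$ is involved for large $i$, and the interval bound is not needed.

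For the second claim, let $h_0'=h_0+2\cdot\mathbf 1_{[0,\infty)}$, where $h_0$ is conditioned on $\zeta_0=-1$. Then $h_t'-h_t=2\cdot\mathbf 1_{[X_t,\infty)}$. If $X_t\le x$, then $h'$ has a maximizer at $x$ in $[0,\infty)$. If $X_t>x$, then $h$ has one in $(-\infty,0)$. Both initial laws have density at most $2$ with respect to $\nu$, so the first claim applies.
\end{proofOF}

\end{document}
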